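\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\AVG}{\mathrm{AVG}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\topic}[1]{\par\bigskip\noindent{\sf #1}\ }
\newcommand{\Problem}{\par\smallskip\noindent{\bf Problem.}\ }

\begin{document}

\title{\bf Distributive Polyhedra, Integral Points,\\
and a Trichotomy for Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite list of coefficient vectors and consider integer programs
whose inequalities, apart from bounds on single variables, use only
these vectors. The right-hand sides are arbitrary. We classify the
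feasibility problem for every such list: it is in P, or NP-complete, or
equivalent to the problem for the single inequality $2x\le y+z+c$. The
last problem lies in $\mathrm{NP}\cap\mathrm{coNP}$ and is at least as
hard as solving simple stochastic games.

The central case is that of distributive polyhedra, which are given by
inequalities $x\le\gamma y+c$. An integral point can be found in
polynomial time if all gains $\gamma$ that can occur on a breakeven
cycle are powers of one integer. For every other set of gains the
problem is NP-complete. We also show that minimizing a linear objective
is NP-hard for every list, except for difference constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \term{row type} is a vector $a\in\Z^k$ with $k\ge2$ and no zero entry.
A \term{row} of type $a$ is an inequality
$a_1x_{i_1}+\dots+a_kx_{i_k}\le c$, in which a variable may be repeated.
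For a finite set $\A$ of row types, $\IP(\A)$ is the following problem.
\begin{center}
Given rows with types in $\A$ and bounds $x_i\le c$ or $x_i\ge c$,\\
decide whether they have an integral solution.
\end{center}
Right-hand sides are written in binary. They may be rational, since they
can be rounded.

The first examples come from order theory. Felsner and Knauer~\cite{FK}
proved that the polyhedra closed under componentwise $\min$ and $\max$,
the \term{D-polyhedra}, are those described by bounds and rows
$x\le\gamma y+c$ with $\gamma>0$. Their integral points form a
distributive lattice. For $\gamma=1$ one obtains the lattices of
$\Delta$-bonds, planar flows and $\alpha$-orientations, and~\cite{FK}
closes by asking for an understanding of the integral points in general.
Optimization over the real points is now known to be strongly
polynomial~\cite{DKNOV}. Finding an integral point is NP-complete by a
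theorem of Lagarias~\cite{Lag}, but his reduction uses unboundedly many
different coefficients. We determine which coefficients cause the
hardness, first for D-polyhedra and then for arbitrary rows.

Call $\A$ \term{max-closed} if each of its types has at most one positive
entry, and \term{min-closed} if $-\A$ is max-closed. Negating all
variables turns $\IP(\A)$ into $\IP(-\A)$, so min-closed sets need no
separate treatment. Call $\A$ \term{mixed} if all its types have two
entries and it is neither max-closed nor min-closed. A row without a
positive entry is a \term{goal}. A row with one positive entry is
\term{headed} and can be written as
$$
x\le\gamma_1y_1+\dots+\gamma_ky_k+c .
$$
Here $x$ is the \term{head}, the $\gamma_t>0$ are the \term{gains}, and
their sum is the \term{weight}. The row is an \term{arc} if $k=1$ and
\term{branching} if $k\ge2$. A \term{unit arc} is an arc of gain $1$.

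If $\A$ is max-closed, let $\Gamma(\A)$ be its set of gains. If $\A$ is
mixed, let $\Gamma(\A)$ consist of the ratios $|a_1/a_2|$ and
$|a_2/a_1|$ for $a\in\A$. An element of a set $\Gamma$ of positive
rationals is \term{recurrent} if it is a factor of a product of elements
of $\Gamma$, with repetitions allowed, that equals $1$. These are the
gains that can lie on a directed breakeven cycle. We call $\Gamma$
\term{harmonic} if there is an integer $b\ge2$ such that all recurrent
elements lie in $\{b^e\mid e\in\Z\}$. Finally, $\AVG$ denotes the problem
$\IP$ for the single type $2x\le y+z+c$.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite set of row types.
\begin{enumerate}
\item[(1)] Let $\A$ be mixed, or max-closed without a branching type. Then
$\IP(\A)$ is in P if $\Gamma(\A)$ is harmonic, and NP-complete otherwise.
\item[(2)] Let $\A$ be max-closed with a branching type. Then $\IP(\A)$ is
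\begin{enumerate}
\item[(a)] in P if all gains are at least $1$, or if all headed types other
than unit arcs have weight less than $1$;
\item[(b)] polynomial-time equivalent to $\AVG$ if all weights are at most
$1$ and some branching type has weight $1$;
\item[(c)] NP-complete in the remaining case, that is, if some gain is less
than $1$ and some weight is greater than $1$.
\end{enumerate}
\item[(3)] If $\A$ is not max-closed, not min-closed and not mixed, then
$\IP(\A)$ is NP-complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:avg}
$\AVG$ is in $\mathrm{NP}\cap\mathrm{coNP}$. The value problem for simple
stochastic games reduces to it in polynomial time.
\end{theorem}

Thus the middle class is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$,
and it cannot be placed in P without solving stochastic games. Here are
some examples, with the constants $c$ omitted.
\begin{center}
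\begin{tabular}{ll|ll}
$x\le2y,\ \ 2x\le y,\ \ \pm x\le\pm y$ & P & $3x\le y+z$ & P\\
$x\le2y,\ \ 3x\le y$ & P & $3x\le y+2z$ & $\AVG$\\
$x\le2y,\ \ x\le3y,\ \ 6x\le y$ & NP-complete & $3x\le2y+2z$ & NP-complete\\
$2x\le3y,\ \ 3x\le2y$ & NP-complete & $3x\le3y+4z$ & P
\end{tabular}
\end{center}

The model for Theorem~\ref{thm:main} is Schaefer's dichotomy for Boolean
constraints~\cite{Sch}, and part~(3) is the familiar Boolean obstruction.
The closest result on integer programs is that of Kimura and
Makino~\cite{KM}, who classify by sign patterns. There the two-variable
and max-closed systems fall into a class which is pseudo-polynomial and
weakly NP-hard, see also~\cite{HN,BR}. Parts (1) and (2) resolve these
systems according to their coefficients. Polynomial algorithms were known
for two-variable rows with coefficients $\pm1$~\cite{JMSY}, for Horn rows
with unit coefficients~\cite{CS}, and for two-variable systems with
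bounded subdeterminants~\cite{FJWY}. The last condition fails already for
the gain~$2$. Two-variable rows with powers of two as coefficients are
used in program analysis~\cite{HK}. Part~(1) shows that their integral
feasibility is in P, and in particular so is the constraint satisfaction
problem of $(\Z;\le,\mathrm{succ},x=2y)$. For such constraint problems
over the integers see~\cite{JL} and the survey~\cite{BM}.

Two standard facts are used throughout.

\begin{fact}[{\cite[Section 17.1]{Schr}}]\label{fact:small}
A linear system with an integral solution has one in $[-U,U]^n$, where
$\log U$ is polynomial in the size of the system.
\end{fact}

So $\IP(\A)$ is in NP, and we may assume when convenient that every
variable has two integral bounds within $[-U,U]$.

\begin{fact}\label{fact:top}
The integral solutions of a system of headed rows with upper bounds on
all variables are closed under $\max$. If there is one, then there is a
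greatest one, the \term{top}. Additional goals and lower bounds can be
satisfied if and only if the top satisfies them.
\end{fact}

In Section~\ref{sec:mod} we look at difference constraints with
divisibility conditions, where the two kinds of behaviour first appear.
Section~\ref{sec:two} treats D-polyhedra and proves part~(1).
Section~\ref{sec:branch} deals with branching rows and completes the
proofs of both theorems. In Section~\ref{sec:opt} we classify the
optimization problem. Section~\ref{sec:conc} lists open problems.

\section{Potentials with Moduli}\label{sec:mod}

A \term{modular system} has variables $y_i\in d_i\Z$ with positive
integral moduli $d_i$, difference constraints $y_j\le y_i+c$, and bounds.
If all cycles of the digraph of a D-polyhedron are breakeven, then
rescaling the coordinates turns its integral points into the solutions of
such a system.

The first lemma is Fourier--Motzkin elimination in a suitable order.
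Divisibility has a similar effect on mixing sets~\cite{CDW}.

\begin{lem}\label{lem:chain}
Consider a modular system with an upper bound on every variable and no
lower bounds. If the moduli are totally ordered by divisibility, then in
polynomial time we can find the greatest solution or decide that there is
no solution.
\end{lem}
\begin{proof}
Let $y_1$ have the smallest modulus $d$. All variables lie in $d\Z$, so
we may round all constants down to multiples of $d$. A constraint
$y_1\le y_1+c$ is contradictory or can be deleted. The other constraints
bounding $y_1$ from above say that $y_1\le m$, where $m$ is a minimum of
a constant and of terms $y_i+c$. Since $m\in d\Z$, the best choice is
$y_1=m$. Substituting it into the constraints $y_j\le y_1+c$ gives a
system of the same kind with one variable less. Among parallel
constraints we keep the tightest. Apart from rounding, a step at most
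doubles the largest constant, so all numbers have polynomial length.
\end{proof}

Two coprime chains of moduli are enough for hardness.

\begin{lem}\label{lem:twochains}
Fix coprime $p,q>1$ and a constant $C$. Let $1=m_1\mid m_2\mid\cdots$ and
$n_1,n_2,\dots$ be computable in time polynomial in the index, with
$$
m_k\mid p^k,\qquad m_k\ge p^k/C,\qquad n_k\mid q^k,\qquad n_k\ge q^k/C .
$$
Then solvability of modular systems with moduli from these two sequences
is NP-hard.
\end{lem}
\begin{proof}
We reduce from {\sc Subset Sum} with positive weights $w_1,\dots,w_s$ and
target $w_0$. Choose a term $N=n_k>w_0+\dots+w_s$ of polynomial length,
and the least $h$ with $p^h\ge CN$. Put $M_t=m_{1+(t-1)h}$. Then $M_1=1$
and $M_{t+1}\ge NM_t$. As $M_t$ is coprime to $N$, there is $\xi_t$ with
$0<\xi_t<N$ and $\xi_tM_t\equiv w_t\pmod N$.

Take a variable $x$ with $0\le x<M_{s+1}$. It has a unique expansion
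$x=\sum_{t=1}^s\eta_tM_t$ with digits $0\le\eta_t<M_{t+1}/M_t$. The
condition $\eta_t\in\{0,\xi_t\}$ is the conjunction of
$$
x\in M_{t+1}\Z+[\,0,\ (\xi_t+1)M_t-1\,]\qquad\text{and}\qquad
x\in M_{t+1}\Z+[\,\xi_tM_t,\ M_{t+1}+M_t-1\,].
$$
Each of these needs one new variable and two difference constraints. In
the same way we require $x\in N\Z+w_0$. The solutions correspond to the
subsets whose weight is congruent to $w_0$ modulo $N$, and hence equal to
$w_0$.
\end{proof}

\section{Two Variables}\label{sec:two}

We first give the algorithm for D-polyhedra with harmonic gains. Then we
show that all other sets of gains produce the situation of
Lemma~\ref{lem:twochains}. Finally we allow arbitrary signs.

\subsection{Harmonic Gains}

Fix a finite harmonic set $\Gamma$ with base $b$. A system of arcs is a
digraph on $[n]$, where $a=(i,j)$ stands for $x_j\le\gamma_ax_i+c_a$. Put
$f_a(v)=\fl{\gamma_av+c_a}$. All walks are directed. For a walk $W$ from
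$i$ to $j$ let $f_W$ be the composition of the maps along $W$, and let
$\gamma(W)$ be the product of the gains. The map $f_W$ is nondecreasing,
and every integral solution satisfies $x_j\le f_W(x_i)$.

An arc is \term{regular} if its gain is a power of $b$. Let $r\ge1$ bound
the absolute values of the exponents. Since $\Gamma$ is harmonic, a
closed walk with an irregular arc has gain different from $1$. A
\term{block} is a walk of regular arcs whose initial pieces, including
the empty one, have at most $n$ different gains. These gains are then of
the form $b^\ell$ with $|\ell|\le rn$. Subwalks of blocks are blocks. A
\term{segment} is a block or a single arc.

A block can be exponentially long. Nevertheless we can propagate upper
bounds along all segments at once.

\begin{lem}\label{lem:round}
Given $u\in\Z^n$, in polynomial time we can either conclude that there is
no integral solution $x\le u$, or compute an integral $u'\le u$ such that
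\begin{enumerate}
\item[(R$_1$)] every integral solution $x\le u$ satisfies $x\le u'$;
\item[(R$_2$)] $u'_j\le f_W(u_i)$ for every segment $W$ from $i$ to $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Take integral variables $z_{i,\ell}\le u_i$ for $i\in[n]$ and
$|\ell|\le rn$. For each regular arc $a=(i,j)$ of gain $b^e$ impose
$z_{j,\ell+e}\le b^ez_{i,\ell}+c_a$ whenever both variables exist. In the
variables $b^{rn-\ell}z_{i,\ell}$ this is a modular system whose moduli
are powers of $b$, so Lemma~\ref{lem:chain} applies.

An integral solution $x\le u$ gives the solution $z_{i,\ell}=x_i$. Hence
we may stop if the new system is unsolvable. Otherwise let $z$ be its
greatest solution. Define $u'_j$ as the minimum of all $z_{j,\ell}$ and of
all $f_a(u_i)$ with $a=(i,j)$. Then (R$_1$) holds, and (R$_2$) holds for
single arcs. A block starting at $i$ lifts to a walk starting at $(i,0)$,
which gives (R$_2$) for blocks.
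\end{proof}

We call the passage from $u$ to $u'$ a \term{round}. The algorithm just
repeats rounds. To bound their number we show that long walks contain
many closed walks which are not breakeven, and that rounding disturbs
these only a little.

\begin{lem}\label{lem:closed}
A walk which cannot be cut into at most $2n$ segments has an initial
piece which consists of at most $2n$ segments and contains a closed
subwalk of gain different from $1$.
\end{lem}
\begin{proof}
Cut the walk greedily into steps, each being a longest possible block
followed by one more arc. The block may be empty. There are at least $n$
complete steps, and we take the first $n$.

Suppose that one of them ends with a regular arc. Then the initial pieces
of this step have $n+1$ different gains. Two pieces of different gain end
at the same vertex, and the walk between their ends is as required.
Otherwise all $n$ steps end with an irregular arc. Two of the $n+1$ step
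boundaries are at the same vertex, and the closed walk between them
contains an irregular arc.
\end{proof}

We need a lower bound for linear forms in logarithms.

\begin{fact}[Baker, see~\cite{BW}]\label{fact:baker}
For fixed positive rationals $\gamma_1,\dots,\gamma_k$ there is $\kappa$
such that for all $B\ge2$ and all integers $|e_i|\le B$ the number
$\sum_ie_i\ln\gamma_i$ is zero or has absolute value at least
$B^{-\kappa}$.
\end{fact}

The gain of a walk of at most $2n$ segments is a product of powers of $b$
and of the elements of $\Gamma$, with exponents $O(n^2)$. So there is
$\varepsilon>0$, with $1/\varepsilon$ polynomial in $n$, such that every
such gain $\gamma\ne1$ satisfies
\begin{equation}\label{eq:gap}
\min(\gamma,1/\gamma)\le1-\varepsilon .
\end{equation}

For a nonempty walk $W=(a_1,\dots,a_k)$ define
$$
D(W)=\sup_{v,w\in\mathbb{R}}\big|f_W(v)-f_W(w)-\gamma(W)(v-w)\big|,\qquad
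\mu(W)=\max_{1\le t\le k}\gamma(a_{t+1},\dots,a_k).
$$

\begin{lem}\label{lem:dist}
If $W$ consists of at most $E$ segments, then $D(W)\le E\mu(W)$.
\end{lem}
\begin{proof}
For a single arc, $D\le1=\mu$. Let $W$ be a block, and write
$\mu=\mu(W)$ and $s_t=\gamma(a_{t+1},\dots,a_k)$. Each $\mu/s_t$ is a
power of $b$ which is at least $1$, so it is an integer. Raise the
argument of $f_W$ by $\pi=\mu/\gamma(W)$. By induction on $t$, the value
after $t$ arcs rises by exactly $\mu/s_t$. Hence $f_W(v+\pi)=f_W(v)+\mu$.
If $v-w\in[j\pi,(j+1)\pi]$ with $j\in\Z$, then by monotonicity both
$f_W(v)-f_W(w)$ and $\gamma(W)(v-w)$ lie in $[j\mu,(j+1)\mu]$. Thus
$D(W)\le\mu$.

The general case follows from $D(W'W'')\le\gamma(W'')D(W')+D(W'')$.
\end{proof}

\begin{prop}\label{prop:alg}
Let $\Gamma$ be finite and harmonic. Given arcs with gains in $\Gamma$
and integral upper bounds $u^0\in[-U,U]^n$, in polynomial time we can
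find the top or conclude that no integral solution lies in $[-U,U]^n$.
\end{prop}
\begin{proof}
Compute $u^1,u^2,\dots$ by rounds. Stop if a round reports that there is
no solution, if an entry drops below $-U$, or if the current vector is a
solution. By (R$_1$) the answer is correct in each case. With $U\ge1$ put
$$
E=2n+1,\quad K=\lceil E/\varepsilon\rceil+1,\quad
k=\lceil\varepsilon^{-1}\ln(2U)\rceil,\quad T=kE,\quad g=2nK+1,\quad S=2ng .
$$
Assume that the algorithm has not stopped after $2T+S$ rounds. We will
use repeatedly that, by (R$_2$), $u^{t+s}_j\le f_W(u^t_i)$ whenever $W$
leads from $i$ to $j$ and has at most $s$ segments.

\smallskip\noindent{\it A long walk.}
Let $z_j$ be the infimum of $f_W(u^T_i)$ over all $i$ and all walks $W$
from $i$ to $j$, including the empty walk. If $z\ge u^{T+S}$, then $z$ is
an integral solution below $u^T$. By (R$_1$) it equals $u^{T+S}$, and the
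algorithm would have stopped. So some walk $W$, from $i$ to $j$ say,
satisfies $f_W(u^T_i)<u^{T+S}_j$. Choose such a walk with the fewest
arcs. Let $i_0,i_1,\dots$ be its vertices, and let $v_0=u^T_{i_0}$,
$v_1,\dots$ be the successive values along it. We have
\begin{equation}\label{eq:red}
v_t<u^T_{i_t}\ \text{ for } t\ge1,\qquad\text{and}\qquad
v_t<v_s\ \text{ if } s<t \text{ and } i_s=i_t .
\end{equation}
Indeed, otherwise we could delete an initial piece or a closed piece of
$W$ without raising the final value.

The walk $W$ cannot be cut into at most $S$ segments. By
Lemma~\ref{lem:closed} it begins with $g$ consecutive pieces, each having
at most $2n$ segments and containing a closed subwalk of gain different
from $1$. Within these pieces
\begin{equation}\label{eq:range}
-U\le u^{T+S}_{i_t}\le v_t\le U .
\end{equation}

\noindent{\it Marks.}
Let $C=(a_1,\dots,a_l)$ be one of the $g$ closed subwalks and
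$\gamma=\gamma(C)$. Choose $h\in[l]$ such that $\gamma(a_1,\dots,a_h)$ is
minimal, and \emph{mark} the position of $W$ just after this occurrence
of $a_h$. Let $j$ be the vertex and $w$ the value at the mark. The
rotated walk $C'=(a_{h+1},\dots,a_l,a_1,\dots,a_h)$ is closed at $j$ and
has at most $E$ segments. The choice of $h$ gives
$\mu(C')\le\max(1,\gamma)$. By~\eqref{eq:red} the value of $W$ at the end
of $C$ is smaller than at its start. Hence $f=f_{C'}$ satisfies
$f(w)\le w$, and Lemma~\ref{lem:dist} yields
\begin{equation}\label{eq:lin}
f(v)-w\le\gamma(v-w)+E\max(1,\gamma)\qquad\text{for all } v .
\end{equation}
Call the mark contracting if $\gamma<1$ and expanding if $\gamma>1$. The
$g$ marks are at different positions. So some vertex $j$ carries more
than $K$ marks of the same kind. By~\eqref{eq:red} their values are
strictly decreasing integers below $u^T_j$.

\smallskip\noindent{\it Contracting marks.}
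For each of them, iterating~\eqref{eq:lin} and using~\eqref{eq:gap} gives
$$
u^T_j\le f^k(u^0_j)\le w+2U(1-\varepsilon)^k+E/\varepsilon\le w+K .
$$
This leaves only $K$ possible values for $w$, a contradiction.

\smallskip\noindent{\it Expanding marks.}
Let $w$, $f$ and $\gamma$ belong to the first of them. The last one has
value at most $w-K$, so $u^{T+S}_j\le w-K$ by~\eqref{eq:range}. Put
$y=\gamma E/(\gamma-1)$, so that $0<y\le E/\varepsilon\le K-1$.
Inequality~\eqref{eq:lin} can be written as
$w-y-f(v)\ge\gamma\,(w-y-v)$. Therefore
$$
u^{2T+S}_j\le f^k(u^{T+S}_j)\le w-y-\gamma^k<w-2U\le-U .
$$
So the algorithm has stopped, again a contradiction.
\end{proof}

\begin{rem}
If all gains are powers of $b$, then~\eqref{eq:gap} holds with
$\varepsilon=1/2$ and Fact~\ref{fact:baker} is not needed. The algorithm
is then polynomial even if $b$ and the gains are part of the input.
\end{rem}

\subsection{Other Gains}

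A system with auxiliary variables \term{expresses} a condition on its
other variables if an integral assignment extends to an integral solution
exactly when the condition holds. A \term{chain} from $y_0$ to $y_k$ with
gains $\gamma_1,\dots,\gamma_k$ consists of rows
$y_t\le\gamma_ty_{t-1}+c_t$, with auxiliary $y_1,\dots,y_{k-1}$. Its gain
is the product of the $\gamma_t$.

\begin{lem}\label{lem:frac}
If $\Gamma$ is not harmonic, then there are coprime $p,q>1$ such that
both $p/q$ and $q/p$ are products of elements of $\Gamma$.
\end{lem}
\begin{proof}
The products of recurrent elements form a group $G$. If the lemma fails,
then all elements of $G$ greater than $1$ are integers. So $G$ misses the
interval $(1,2)$, and it is trivial or generated by an integer.
\end{proof}

\begin{prop}\label{prop:hard}
Let $p,q>1$ be coprime. If the rows of $\A$ can form a chain of gain
$q/p$ and a chain of gain $p/q$, then $\IP(\A)$ is NP-hard.
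\end{prop}
\begin{proof}
Let $X$ and $Y$ be the two sequences of gains, with products $q/p$ and
$p/q$. Attach to a variable $z$ the chain $X^kY^k$ from $z$ to $z$, with
all constants zero. Its gain is $1$, so all its rows must hold with
equality. Let $\Pi_k$ be the set of products of initial pieces of
$X^kY^k$. The chain expresses $z\in d_k\Z$, where $d_k$ is the least
common denominator of $\Pi_k$. We have
$\Pi_k=\bigcup_{0\le j<k}(q/p)^j\,\Pi_1$. Comparing the exponents of each
prime gives $d_k=d_1p^{k-1}$. Likewise $Y^kX^k$ expresses $z\in e_k\Z$
with $e_k=e_1q^{k-1}$.

Put $D=\mathrm{lcm}(d_1,e_1)$, and use the two chains for $k=1$ to
restrict every main variable to $D\Z$. For main variables $x$ and $y$,
take the chain $XY$ from $y$ to $x$ with constant $c$ in the last row and
zero elsewhere. It implies $x\le y+c$. Conversely, if $x\le y+c$, then
the auxiliary variables can take the integral values $\pi y$ with
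$\pi\in\Pi_1$. So this chain expresses $x\le y+c$.

After division by $D$ we can thus express all modular systems with moduli
$m_k=\mathrm{lcm}(D,d_k)/D$ and $n_k=\mathrm{lcm}(D,e_k)/D$, using $O(k)$
rows for such a modulus. These sequences satisfy the assumptions of
Lemma~\ref{lem:twochains} with $C=pqD$.
\end{proof}

\subsection{Arbitrary Signs}

Let $\A$ be mixed. A \term{literal} is a variable or its negative. Every
row has the form $\alpha s+\beta t\le c$ with literals $s,t$ and
$\alpha,\beta>0$. A \term{box} assigns an integral upper bound $u(s)$ to
each literal. It is nonempty if $u(s)+u(-s)\ge0$ for all $s$. It is
\term{closed} if for every row
$$
\alpha\,u(s)\le\beta\,u(-t)+c\qquad\text{and}\qquad
\beta\,u(t)\le\alpha\,u(-s)+c .
$$
These conditions are arcs with gains in $\Gamma(\A)$. The closed boxes
consisting of one point are exactly the integral solutions of the rows.
The following argument is the one used for 2-SAT, and for two-variable
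systems in~\cite{BR}.

\begin{lem}\label{lem:box}
If the rows have an integral solution, then they have one in every
nonempty closed box.
\end{lem}
\begin{proof}
Move each coordinate of a solution to the nearest value allowed by the
box. A row in which neither literal has increased still holds. If $s$ has
increased, then its new value is $-u(-s)$, and the new value of $t$ is at
most $u(t)$. The row holds because the box is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
If $\A$ is max-closed, the statement follows from Fact~\ref{fact:top},
Proposition~\ref{prop:alg}, Lemma~\ref{lem:frac} and
Proposition~\ref{prop:hard}. So let $\A$ be mixed.

Suppose that $\Gamma(\A)$ is harmonic. Given a box,
Proposition~\ref{prop:alg} finds the greatest closed box inside it, or
shows that it contains no nonempty closed box. Start with the box given
by the bounds, and keep a nonempty closed box. If it is not a point,
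halve the range of one variable, and continue with a nonempty closed box
in one of the halves. If neither half contains one, then the instance is
unsolvable by Lemma~\ref{lem:box}. This ends after $O(n\log U)$ steps.

Suppose that $\Gamma(\A)$ is not harmonic. The auxiliary variables of a
chain may be replaced by their negatives. A type with two negative
entries gives arcs of gains $\delta$ and $1/\delta$ from a positive to a
negative literal. A type with two positive entries gives arcs of gains
$\delta'$ and $1/\delta'$ in the other direction. Both kinds exist. A
type with different signs gives a gain $\gamma$ between positive literals
and the gain $1/\gamma$ between negative ones. So we have the following
chains between positive literals:
$$
(\delta,\delta',\delta,1/\delta'),\qquad
(\delta,\delta',1/\delta,\delta'),\qquad(\gamma,\gamma),\qquad
(\delta,1/\gamma,1/\gamma,\delta',1/\delta,1/\delta').
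$$
Hence the square of every element of $\Gamma(\A)$ is the gain of such a
chain. Take $p,q$ from Lemma~\ref{lem:frac}, and apply
Proposition~\ref{prop:hard} to $p^2,q^2$.
\end{proof}

\section{Branching Rows}\label{sec:branch}

Up to the final proof of this section, $\A$ is max-closed and has a
branching type. The tractable cases are short. For the others the
difficulty is that composing rows creates rounding errors. We will remove
these errors by intersecting translates.

\subsection{Expansion and Contraction}

For a vector $u$ and a headed row, the \term{bound at $u$} is the
right-hand side of the row at $u$, rounded down. Let $u^0$ be the vector
of upper bounds. The first case below is the Bellman--Ford argument
from~\cite{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2a)]
Assume that the instance is solvable, and let $x^*$ be the top. We show
that an iteration reaches $x^*$ within a known polynomial number of
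steps. It then suffices to run that many steps and to test the result.

Suppose that all gains are at least $1$. Let $u^{k+1}_j$ be the minimum
of $u^k_j$ and the bounds at $u^k$ of all rows with head $j$. Then
$u^k\ge x^*$ for all $k$. We claim that the set
$S=\{j\mid u^k_j>x^*_j\}$, if nonempty, shrinks in the next step.
Otherwise let $x'$ be $x^*$ with $1$ added on $S$, so that $x'\le u^0$.
Rows with head outside $S$ hold at $x'$. Consider a row with head
$j\in S$. If its right-hand side involves a variable of $S$, then this
side has grown by at least $1$. If not, then its bound at $x'$ equals its
bound at $u^k$, which is at least $u^{k+1}_j\ge x'_j$. So $x'$ satisfies
all headed rows, a contradiction. Hence $u^n=x^*$.

Now suppose that all headed rows other than unit arcs have weight at most
$\kappa<1$. To define $G(u)$, take for each $j$ the minimum of $u^0_j$
and the bounds at $u$ of these rows with head $j$. Then pass to the
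greatest smaller vector satisfying the unit arcs, by a shortest path
computation. The map $G$ is monotone, and its fixed points satisfy the
headed rows. We have $G(x^*)\ge x^*$, so $G(x^*)$ satisfies the headed
rows as well, and $G(x^*)=x^*$. The sequence $u^{k+1}=G(u^k)$ is
nonincreasing and stays above $x^*$. The gap
$\Delta_k=\max_j(u^k_j-x^*_j)$ satisfies
$\Delta_{k+1}\le\lceil\kappa\Delta_k\rceil$, so it is $O(1)$ after
$O(\log U)$ steps. Until $x^*$ is reached, every step lowers some entry.
Hence $O(n)$ further steps suffice.
\end{proof}

\subsection{Shifting}

Right-hand sides are free. So if we can express a condition on $v$, then
we can express the same condition on $v+r$ for any integral vector $r$.

\begin{lem}\label{lem:shift}
Let $\ell:\Z^k\to\Z$ be linear, and let $\varphi:\Z^k\to\mathbb{Q}$ be
such that $\varphi-\ell$ has period $P$ in every coordinate. Suppose that
some $e\in\Z^k$ satisfies $\ell(e)=1$ and $\varphi(v+e)\ge\varphi(v)$ for
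all $v$. Then there are a finite set $R\subset\Z^k$ and a value $\theta$
of $\varphi$ with
$$
\min_{r\in R}\varphi(v+r)\ge\theta\ \text{ if }\ell(v)\ge0,\qquad\quad
\min_{r\in R}\varphi(v+r)\le\theta-1\ \text{ if }\ell(v)<0 .
$$
\end{lem}
\begin{proof}
Put $m(j)=\min\{\varphi(v)\mid\ell(v)=j\}$. Translation by $e$ shows that
$m$ is nondecreasing, and translation by $Pe$ shows that $m(j+P)=m(j)+P$.
So $m(j_0)\ge m(j_0-1)+1$ for some $j_0$, and we put $\theta=m(j_0)$. Let
$R_0$ be a set of representatives of $\ker\ell$ modulo $P\ker\ell$, and
let $R=j_0e+R_0$. Since $\varphi$ is invariant under $P\ker\ell$, we get
$\min_{r\in R}\varphi(v+r)=m(\ell(v)+j_0)$.
\end{proof}

Thus, if we can express $\varphi(v)\ge\theta$, then we can express
$\ell(v)\ge0$. Translating by $ce$ gives $\ell(v)+c\ge0$ for every
integer $c$. The gap in the lemma even allows us to replace $\varphi$ by
an approximation.

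A \term{circuit} is a sequence of auxiliary variables, each the head of
one row whose other variables are inputs, earlier auxiliary variables, or
a variable fixed to $0$. The greatest possible values are obtained by
rounding down row by row. The greatest value of the last variable is the
\term{output}. Whenever this variable is used only on right-hand sides,
we may assume that it equals the output.

In case (2c) we identify variables or fix them to $0$ and obtain rows
\begin{equation}\label{eq:rows}
x\le\Lambda y+c,\qquad x\le\lambda y+c,\qquad x\le\alpha y+\beta z+c
\qquad\text{with }\Lambda>1>\lambda>0,\ \ \alpha,\beta>0 .
\end{equation}

\begin{lem}\label{lem:amp}
There is $\rho<1$ with the following property. For rational
$\mu\in[1/(3\Lambda),3]$ and $k\ge1$ we can construct in polynomial time
a circuit of rows~\eqref{eq:rows} whose output $A(y)$ satisfies
$$
|A(y)-\mu y|\le\rho^k\mu|y|+2^{O(k^2)} .
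$$
The implied constant does not depend on $\mu$.
\end{lem}
\begin{proof}
Put $C=\max(\Lambda,1/\lambda)$ and $\rho=1-1/(2C)$. We first ignore the
rounding and recurse on $k$, for arbitrary $\mu>0$. For $k=0$ the output
is $0$. Otherwise choose a power $g$ of $\Lambda$ or of $\lambda$ with
$\mu/(2C)\le\alpha g\le\mu/2$, and put $\mu'=(\mu-\alpha g)/\beta$. Feed
$gy$ and the output of the circuit for $\mu'$ and $k-1$ into the
branching row. As $\beta\mu'\le\rho\mu$, the relative error of the gain
is at most $\rho^k$ by induction. As $|\ln\mu'|\le|\ln\mu|+O(1)$, the
circuit has $O(k^2)$ rows. Each rounding costs less than $1$, and each
later row multiplies the error by at most a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2c)]
By part~(1), systems of arcs with gains $2,3,\frac12,\frac13$ are
NP-hard, and we may assume that their variables lie in $[-U,U]$. It
suffices to express such an arc on this range with polynomially many
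rows. Write it as $\ell(x,y)+c\ge0$, where $\ell=py-qx$, $\ p,q\le3$, and
one of $p,q$ equals $1$.

Let $F$ be the map $y\mapsto\fl{\Lambda y}$ and $H$ the map
$x\mapsto\lceil x/\lambda\rceil$. Put $\Phi_J=\Lambda^{-J}F^J$ and
$\Psi_J=\lambda^JH^J$, where $F^J$ and $H^J$ are iterates. These
functions on $\Z$ are nondecreasing, and each differs from the identity
by a periodic function. Moreover $|\Phi_{J+1}-\Phi_J|\le\Lambda^{-J-1}$
and $|\Psi_{J+1}-\Psi_J|\le\lambda^{J+1}$. Fix a constant $j$ such that
$|\Phi_J-\Phi_j|\le\frac1{100}$ and $|\Psi_J-\Psi_j|\le\frac1{100}$ for
all $J\ge j$. Lemma~\ref{lem:shift} applies to
$$
\varphi(x,y)=p\,\Phi_j(y)-q\,\Psi_j(x),
$$
with $e=(0,1)$ if $p=1$ and $e=(-1,0)$ if $q=1$. It gives $R$ and
$\theta$, which do not depend on the instance. It remains to build a
system which is solvable if $\varphi(x,y)\ge\theta$ and unsolvable if
$\varphi(x,y)\le\theta-1$, for $|y|\le U'=U+|c|+O(1)$.

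Choose $k=O(\log U')$ such that $3\rho^k|\Phi_J(y)|\le\frac1{100}$ for
all $J$ and all these $y$. Let $Z\ge1$ be the additive error bound of
Lemma~\ref{lem:amp} for this $k$. Next choose $J,J'\ge j$, both $O(k^2)$,
with $3\lambda^{J'}Z\le\frac1{100}$ and
$1\le\Lambda^J\lambda^{J'}<\Lambda$. Let $A$ be the circuit for
$\mu=p/(q\Lambda^J\lambda^{J'})$. Finally choose an integer $B$ with
$|q\lambda^{J'}B+\theta-\frac12|\le\frac1{100}$.

Send $y$ through $J$ arcs of gain $\Lambda$ and then through $A$. From
the output, raised by $B$, let a chain of $J'$ arcs of gain $\lambda$
lead to $x$. For integers, $x\le\lambda X$ is equivalent to $H(x)\le X$.
So the system expresses
$$
q\lambda^{J'}\big(A(F^J(y))+B-H^{J'}(x)\big)\ge0 .
$$
The left-hand side differs from
$p\Phi_J(y)-q\Psi_{J'}(x)-\theta+\frac12$ by at most $\frac3{100}$. Hence
it differs from $\varphi(x,y)-\theta+\frac12$ by at most $\frac9{100}$,
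as required.
\end{proof}

\subsection{Averages}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2b)]
We first reduce $\AVG$ to $\IP(\A)$. Identifying variables in a branching
row of weight $1$ gives $x\le\alpha y+(1-\alpha)z+c$ with $0<\alpha<1$.
With auxiliary $s$ and $t$, the rows
$$
s\le\alpha x+(1-\alpha)y,\qquad t\le\alpha z+(1-\alpha)x,\qquad
x\le\alpha s+(1-\alpha)t-\alpha(1-\alpha)\theta
$$
express $\varphi\ge\theta$ for
$$
\varphi(x,y,z)=\frac{\fl{(1-\alpha)(y-x)}}{1-\alpha}+\frac{\fl{\alpha(z-x)}}{\alpha}.
$$
Apply Lemma~\ref{lem:shift} with $\ell=y+z-2x$ and the unit vector of $y$
as $e$. It shows that we can express $2x\le y+z+c$ with a constant number
of rows.

Now we reduce $\IP(\A)$ to $\AVG$. Fix a variable $o$ to $0$. Adding a
multiple of $o$ to a headed row raises its weight to $1$, and a goal can
be given the head $o$. After repeating variables, every row has the form
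$\sum_{t=1}^K(y_t-x)+c\ge0$. By adding terms with $y_t=x$ we make $K$ a
power of two. Regard $x$ and the $y_t$ as different variables for the
moment. Let $\tau(y_1,\dots,y_K)$ be the output of a complete binary tree
of rounded averages. Raising one input by $K$ raises $\tau$ by $1$. So
Lemma~\ref{lem:shift} applies to $\varphi=K(\tau-x)$ and
$\ell=\sum_t(y_t-x)$. The condition $\varphi\ge\theta$ is the row
$2x\le\tau+\tau-2\theta/K$.
\end{proof}

The certificate of unsolvability in the next proof adapts the use of
recurrent configurations in chip-firing on Eulerian digraphs by Hujter,
Kiss and T\'othm\'er\'esz~\cite{HKT}.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Membership in NP is Fact~\ref{fact:small}. For coNP let the bounds be
$l_i\le x_i\le u_i$, where we may assume $l\le u$. Introduce $x_0$ and
replace the bounds by the rows $x_i\le x_0+u_i$ and $x_0\le x_i-l_i$. The
system is now invariant under adding a constant to all variables.

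A \emph{certificate} is an integral vector $v$ with an ordering
$i_0,\dots,i_n$ of the variables such that, for every $t$, the vector
$v^t=v-e_{i_0}-\dots-e_{i_{t-1}}$ violates a row with head $i_t$. Suppose
that there are both a certificate and a solution $z$. Translate $z$ so
that $z\le v$ with equality somewhere, and let $t$ be minimal with
$z_{i_t}=v_{i_t}$. Then $z\le v^t$ with equality at $i_t$. So $z$
violates the same row as $v^t$, a contradiction.

Conversely, suppose that there is no solution. Start with $x_0=0$ and
$x_i=u_i$, and repeatedly lower the head of a violated row by $1$. Give
first priority to the rows $x_i\le x_0+u_i$ and second priority to the
rows $x_0\le x_i-l_i$. Then $l_i-1\le x_i-x_0\le u_i+1$ holds at all
times. The process never ends, so at some time every variable has been
lowered. Let $v$ be the vector at this time plus the all-ones vector, and
order the variables by the time of their last lowering. Just before the
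last lowering of $i_t$, the current vector was at least $v^t$, with
equality at $i_t$. So we have a certificate. After a translation making
$v_0=0$ it has polynomial size.

For the hardness we first express a maximum. Let $x,y,z\in[0,K]$ and
$2^k>K$. Starting from $y$ and averaging $k$ times with $x$ gives the
output $s=x+\fl{(y-x)/2^k}$. This is $x$ if $y\ge x$, and $x-1$
otherwise. Define $t$ from $z$ in the same way. Then $2x\le s+t+1$
expresses $x\le\max(y,z)$.

A simple stochastic game has max, min and average vertices of outdegree
two, and two sinks with payoffs $0$ and $1$. The problem is to decide
whether the start vertex has value greater than $\frac12$. We use the
following facts from Condon~\cite{Con}. One may assume that every play
stops with probability $1$. The values are then fractions with
denominators at most $4^n$, where $n$ is the number of vertices. The
value vector $\mathrm{val}$ is the greatest vector with the given payoffs
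at the sinks in which each other entry is at most the maximum, minimum or
average of its successors.

Impose these inequalities on integers in $[0,K]$, where $K=2^{4n+2}$,
with the sinks fixed to $0$ and $K$. The greatest solution $x^*$
satisfies $x^*\le K\,\mathrm{val}$. By maximality each inequality is
tight up to $\frac12$. Let Max play optimally, and let Min always move to
a successor minimizing $x^*$. In each move the expected value of $x^*$
grows by at most $\frac12$. From any vertex the play stops within $n$
moves with probability at least $2^{-n}$, so the expected number of moves
is at most $n2^n$. Hence $x^*\ge K\,\mathrm{val}-n2^n$. It follows that
the start vertex has value greater than $\frac12$ if and only if the
system remains solvable with the lower bound $K/2+1$ at this vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
Select some entries of a type, restrict their variables to $\{0,1\}$, and
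fix the other variables to $0$. Let $c$ be the sum of the selected
positive entries minus $1$. The row excludes exactly one assignment, so
it is a clause. By assumption some type has two positive entries and some
type has two negative entries. This gives $\bar x\vee\bar y$ and
$x\vee y$, and hence negation. Some type has at least three entries,
which gives a clause of length three. So we can express every instance of
3-SAT.
\end{proof}

\section{Linear Objectives}\label{sec:opt}

For harmonic gains the lattice of integral points has a computable top.
One might hope to minimize linear functions over it as well. This is
possible for difference constraints with two scales, namely with integral
and continuous variables~\cite{Zam}. It fails for a long chain of scales.

\begin{lem}\label{lem:opt}
For every fixed $b\ge2$ it is NP-hard to minimize a linear function over
a bounded modular system with moduli in $\{b,b^2,b^3,\dots\}$.
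\end{lem}
\begin{proof}
Let $G$ be a graph on the vertices $1,3,\dots,2s-1$. Take variables
$z_t\in b^t\Z$ for $1\le t\le2s+1$, with $z_{2s+1}=0$ and
$0\le z_t-z_{t+1}\le b^t$. Then the linear functions
$d_t=b^{-t}(z_t-z_{t+1})$ take arbitrary values in $\{0,1\}$. For odd $i$
require $b^i\le z_i-z_{i+2}\le b^{i+1}$, which says $d_i+d_{i+1}=1$.

For $j<i$ take a variable $y_{ij}\in b\Z$ with $y_{ij}\ge z_j-b^i$ and
$y_{ij}\ge z_{i+1}$, and with a large upper bound. The least value of
$y_{ij}-z_{i+1}$ is
$$
h_{ij}=\max\Big(0,\ \sum_{t=j}^id_tb^t-b^i\Big)=d_i\sum_{t=j}^{i-1}d_tb^t .
$$
For odd $j<i$ the relation $d_i+d_{i+1}=1$ gives
$$
h_{ij}+h_{i+1,j+1}=b^jd_id_j+\sum_{t=j+1}^{i-1}d_tb^t .
$$
So $d_id_j$ is the minimum, over the variables $y$, of a linear function
with nonnegative coefficients at these variables. We can therefore
minimize $\sum_{ij\in E(G)}d_id_j-\sum_{i\in V(G)}d_i$. The minimum is
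minus the independence number of $G$.
\end{proof}

\begin{theorem}\label{thm:opt}
Minimizing a linear function over the integral solutions of an instance
of $\IP(\A)$ is polynomial if every type in $\A$ is a multiple of
$(1,-1)$. It is NP-hard otherwise.
\end{theorem}
\begin{proof}
The first statement follows from total unimodularity. If some type has
two entries of the same sign, then we obtain the clauses
$\bar x\vee\bar y$ or $x\vee y$ as above. These encode independent sets
or vertex covers.

In the remaining case we have rows $qx\le py+c$ with coprime $p\ne q$.
Put $b=\max(p,q)$. All variables will have bounds of polynomial length.
The slack of a row is then a linear function with nonnegative integral
values, and by adding a large multiple of it to the objective we can
force the row to be tight. So equations $qx=py$ are available.

A chain of $k$ such equations forces one of its ends into $p^k\Z$ and the
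other into $q^k\Z$. Hence we can express $z\in b^k\Z$. Let $x,y\in b\Z$.
If $b=p$, then $qy=pw$ and $qx\le pw+qc$ express $x\le y+c$. If $b=q$,
then $qw=px$ and $qw\le py+pc$ do so. Now Lemma~\ref{lem:opt} applies.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conc}

\topic{Order Theory:} If $\Gamma$ is harmonic, then so is the set of its
reciprocals. Hence both the top and the bottom of the lattice of integral
points of a bounded D-polyhedron with gains in $\Gamma$ can be computed
in polynomial time. By bisection the lattice can be listed with
polynomial delay. For any other $\Gamma$ it is NP-complete to decide
whether the lattice is nonempty. The degree of our running time depends
on $\Gamma$ through Fact~\ref{fact:baker}.
\Problem Is this dependence necessary? Is there a strongly polynomial
algorithm if all gains are powers of two?

\topic{Games:} Theorem~\ref{thm:main} reduces the question whether every
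$\IP(\A)$ is in P or NP-complete to a single problem, which we do not
settle.
\Problem Is $\AVG$ in P? Does it reduce to simple stochastic games?

\topic{Constraint Satisfaction:} Our hardness proofs use bounds on single
variables and right-hand sides in binary. The algorithms remain valid
without these, but further cases become tractable.
\Problem Classify the problems in which bounds are not available, or in
which each row type comes with a fixed right-hand side.

\end{document}
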